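# Conserved Hamiltonian, Mean-field Langevin System and Global Convergence of Deep Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field Langevin system that describes the noisy gradient training of an infinitely deep residual network. The objective is not convex, and the known optimality results are local, conditional, or require a strong regularization. We prove that, from every admissible initial law and at every temperature $\tau$, the system ends up among networks that an additional neuron can improve, to first order, only by $O(\sqrt\tau)$. The proof rests on an approximate conservation of the Pontryagin Hamiltonian along the depth. As a first application, a residual network with a suitably scaled input, trained end to end at low temperature, approaches the Bayes predictor for every bounded data distribution. With polynomial scale and inverse temperature it learns hierarchical and implicitly defined targets, including some that no two-layer network of subexponential norm approximates. As a second application, in the regularized generative adversarial game with a deep generator, the generated law approaches the Nash equilibrium.

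## 1. Introduction

Why gradient methods succeed in training neural networks is a central question of learning theory. For one hidden layer, the mean-field theory gives an answer. The loss is a convex function of the law of the neurons, noisy gradient descent becomes the mean-field Langevin (MFL) dynamics, and this dynamics converges to the minimizer at every temperature [21, 15, 5, 23]. The present paper addresses the same question for deep residual networks, where convexity is lost.

Following Hu, Kazeykina and Ren [14], Jabir, Šiška and Szpruch [17], and Conforti, Kazeykina and Ren [6], we regard the depth $y\in[0,1]$ as a random environment and give each layer a law $\pi^y$ of neurons. Training aims at minimizing

$$V=G(\Theta_1)+\tau\int_0^1H(\pi^y|\gamma)\,dy,\qquad \frac{d}{dy}\Theta_y=\int\varphi(\Theta_y,x)\,\pi^y(dx),$$

where $G$ is the loss and $\gamma$ is Gaussian. The MFL system is the gradient flow of $V$. It is shown in [6] that its cluster points satisfy a first order condition, and that it converges when the interaction is weak or the objective is convex. Neither hypothesis is available for a deep network at low temperature. This leaves open whether the networks produced by the system are good ones.

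Several partial answers are known. Convergence to the minimizer holds when the entropy dominates the nonconvexity [17, 12]. Barboni, Peyré and Vialard [3] obtain convergence when the initial loss is small. Daudin and Delarue [8] prove, for generic data, a Polyak–Łojasiewicz inequality near the minimizer. Lu et al. [20] and Ding et al. [9] prove the optimality of a limit under assumptions on that limit, and Isobe [16] proves convergence to a critical point. For finite networks of fixed depth, Tsipory et al. [28] bound the training loss when the width is large compared with the sample size. We are not aware of a result controlling the long-time loss of the infinitely deep system from an arbitrary initial law at low temperature.

Our main contribution is such a control (Theorem 3.3). Roughly speaking, for every initial law and all large times,

$$\text{the derivative of }G\text{ at the output }\Theta_1\text{ in the direction of any new neuron is }O(\sqrt\tau).\tag{1.1}$$

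This does not follow directly from the first order condition. The last layer has zero weight in $V$, so the entropy bound says nothing about it. At the other layers the backpropagated gradient may be exponentially small even when the loss is large. We connect the last layer to the others through the Hamiltonian of the control problem. It is almost constant in $y$ when the dissipation is small, and it is dominated by the entropy. Hence its value at $y=1$ is bounded by the total entropy, and this gives (1.1).

We apply (1.1) to the two problems considered in [6]. In supervised learning we obtain convergence to the Bayes predictor as the temperature vanishes, provided the input is scaled so that the network cannot erase it. Since (1.1) also covers neurons that read the network's own output, we obtain more: the network learns solutions of stable systems of equations written with two-layer networks (Theorem 4.2). This yields an exponential separation from two-layer networks (Corollary 4.4). For generative adversarial networks (GAN), we show that a deep generator trained against the best response of the discriminator approaches the equilibrium law, with no scaling at all (Theorem 4.6).

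Separations achieved by training are known for three layers [26, 25]. For deep hierarchies they are known under layerwise training [7, 24], and [24] singles out end-to-end training as an open direction. Our result is end to end, but unlike these works it gives no efficient bound on the training time. Remark 4.5 lists what we do not prove.

Several ingredients come from elsewhere. The constancy of the Hamiltonian along extremals of an autonomous problem is classical, and Jacot and Kaiser [18] use it to describe the features of residual networks. The Gibbs measure attached to the current state is the tool of [5, 23], and integrating out the outer weights appears in [27]. Improving a generator by appending a layer is the idea of [22]. Testing a residual against the inverse of a monotone link comes from the study of single-index models [19, 10].

Section 2 defines the model and the MFL system. Section 3 states the general theorems, and Section 4 the applications. All the proofs are in Section 5.

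## 2. Notation and definitions

### 2.1. Preliminary

We write $\gamma$ for the standard Gaussian law in any dimension. The relative entropy and the relative Fisher information are

$$H(\nu|\nu')=\int\ln\frac{d\nu}{d\nu'}\,d\nu,\qquad I(\nu|\nu')=\int\Big|\nabla\ln\frac{d\nu}{d\nu'}\Big|^2d\nu.$$

We often use the entropy inequality

$$\int h\,d\nu\le H(\nu|\nu')+\ln\int e^h\,d\nu'.\tag{2.1}$$

A neuron has parameters $x=(u,\omega)\in\mathbb R^m\times\mathbb R^q$, its outer and inner weights. The environment is $[0,1]$ with the Lebesgue measure. Let $\Pi$ be the set of laws $\bar\pi(dx,dy)=\pi^y(dx)\,dy$ with a finite third moment, and set $\bar H(\bar\pi)=\int_0^1H(\pi^y|\gamma)\,dy$.

The data live on a probability space $(\Omega,\mathsf P)$ with expectation $\mathsf E$, and $L^\infty=L^\infty(\Omega;\mathbb R^D)$. The symbol $\mathbb E$ is reserved for the randomness of the training.

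### 2.2. Deep network as a control on a random environment

Fix an input $\Theta_0\in L^\infty$, a cost $G:L^\infty\to\mathbb R$, and a neuron $\varphi(\theta,x)=\phi(\theta,\omega)u$, where $\phi$ takes values in $\mathbb R^{D\times m}$. For $\bar\pi\in\Pi$ define

$$\dot\Theta_y=b_y(\Theta_y),\qquad b_y(\theta)=\int\varphi(\theta,x)\,\pi^y(dx),\qquad F(\bar\pi)=G(\Theta_1).$$

The following assumption is in force throughout.

**Assumption 2.1.**

(i) The function $\phi$ is bounded and $C^2$, and $|\nabla_\theta\phi|\le C(1+|\omega|)$. For each $R$ there is $C_R$ such that $|\nabla_\theta^i\nabla_\omega^j\phi|\le C_R(1+|\omega|)^i$ for $|\theta|\le R$ and $i+j\le2$.

(ii) There is $g:L^\infty\to L^\infty$, Lipschitz on bounded sets, such that $\frac{d}{d\lambda}G(\Theta+\lambda\Theta')=\mathsf E[g(\Theta+\lambda\Theta')\cdot\Theta']$ for all $\Theta,\Theta'\in L^\infty$.

(iii) $F\ge0$ on $\Pi$.

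The adjoint state solves $\dot P_y=-\nabla b_y(\Theta_y)^\top P_y$ with $P_1=g(\Theta_1)$. We set

$$\psi_y(\omega)=\mathsf E\big[\phi(\Theta_y,\omega)^\top P_y\big],\qquad \Psi_y(x)=u\cdot\psi_y(\omega).\tag{2.2}$$

Then $\Psi$ is the linear functional derivative of $F$ (Lemma 5.1). We append $[\bar\pi]$ to these objects when the law needs to be specified.

**Definition 2.2.** For a temperature $\tau>0$, the *Hamiltonian* and the *Gibbs measure* at depth $y$ are

$$\mathcal E_y=\tau\ln\int e^{-\Psi_y/\tau}d\gamma=\tau\ln\int e^{|\psi_y(\omega)|^2/2\tau^2}\gamma(d\omega),\qquad \hat\pi^y=e^{-(\Psi_y+\mathcal E_y)/\tau}\gamma.\tag{2.3}$$

The second expression follows by integrating in $u$. In particular $\mathcal E_y\ge0$.

### 2.3. Mean-field Langevin system

Let $V=F+\tau\bar H$. The MFL system is

$$dX_t=-\big(\nabla_x\Psi_Y[\bar\pi_t](X_t)+\tau X_t\big)dt+\sqrt{2\tau}\,dW_t,\qquad\bar\pi_t=\mathrm{Law}(X_t,Y),\tag{2.4}$$

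where $Y$ is uniform on $[0,1]$ and the Brownian motion $W$ is independent of $(X_0,Y)$. This is the one-player system of [6], with $\tau=\sigma^2/2$ and with a weight decay.

An initial law is *admissible* if $\bar H(\bar\pi_0)<\infty$ and $\mathbb Ee^{\lambda|X_0|}<\infty$ for all $\lambda$. The Gaussian initialization $\pi_0^y=\gamma$ is admissible.

## 3. Main results

In this section $V_0\ge1$ is an upper bound on the energy. The constants $C$ depend only on $\tau$, $V_0$, the dimensions, $\|\Theta_0\|_\infty$, $\|g(0)\|_\infty$ and the constants of Assumption 2.1.

### 3.1. Gradient flow

The first result is the analogue of the dissipation identity of [6]. We prove it because the Lipschitz assumptions of [6] exclude unbounded outer weights.

**Theorem 3.1 (Gradient flow).** *For each admissible $\bar\pi_0$, the system (2.4) has a unique strong solution with $\mathbb E\sup_{t\le T}|X_t|^3<\infty$ for all $T$. For $t'\ge t\ge0$,*

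$$V(\bar\pi_{t'})-V(\bar\pi_t)=-\tau^2\int_t^{t'}\!\!\int_0^1I(\pi_r^y|\hat\pi_r^y)\,dy\,dr.\tag{3.1}$$

*The map $t\mapsto(\Theta,P)[\bar\pi_t]$ is bounded and uniformly continuous from $[0,\infty)$ to $C([0,1];L^\infty\times L^\infty)$.*

### 3.2. The Hamiltonian along the depth

The first order condition for $V$ reads $\pi^y=\hat\pi^y$ for almost every $y$. We measure its defect by

$$\bar K(\bar\pi)=\int_0^1H(\pi^y|\hat\pi^y)\,dy.$$

**Theorem 3.2 (Approximate conservation).** *If $\bar\pi\in\Pi$ and $V(\bar\pi)\le V_0$, then*

$$\max_y\mathcal E_y-\min_y\mathcal E_y\le C\sqrt{\bar K(\bar\pi)},\qquad\max_y\mathcal E_y\le\tau\bar H(\bar\pi)+C\sqrt{\bar K(\bar\pi)}.$$

At a stationary law the Hamiltonian is therefore constant and at most $V_0$. Definition 2.2 alone only suggests a bound of order $1/\tau$ at $y=1$.

### 3.3. Long time behaviour

Along the MFL system, write $\mathcal E^t=\mathcal E_1[\bar\pi_t]$ and

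$$\psi^t(\omega)=\psi_1[\bar\pi_t](\omega)=\mathsf E\big[\phi(\Theta_1,\omega)^\top g(\Theta_1)\big].$$

The quantity $u\cdot\psi^t(\omega)$ is the derivative at $\lambda=0$ of $G(\Theta_1+\lambda\varphi(\Theta_1,x))$. It measures the effect of appending one neuron to the network, and it involves no backpropagation.

**Theorem 3.3 (Global stationarity of the output).** *Let $\tau>0$, and let $\bar\pi_0$ be admissible with $V(\bar\pi_0)\le V_0$. Then*

$$\int_0^\infty\big((\mathcal E^t-V_0)^+\big)^2dt\le C,\qquad\limsup_{t\to\infty}\mathcal E^t\le V_0.$$

*Hence the complement of $\mathcal T=\{t\ge0:\mathcal E^t\le2V_0\}$ is bounded and has Lebesgue measure at most $C$. For every $t\in\mathcal T$ and every law $\mu$ on $\mathbb R^q$,*

$$\int|\psi^t|^2\,d\mu\le4\tau V_0+2\tau^2H(\mu|\gamma).\tag{3.2}$$

No constant of the model appears in (3.2). The nonconvexity affects only the time needed to reach $\mathcal T$.

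## 4. Applications

### 4.1. Supervised learning with deep residual networks

Let $(\xi,\zeta)\in\mathbb R^d\times\mathbb R^k$ be the data, with $|\xi|\le1$ and $\zeta\in[-1,1]^k$. Their law is arbitrary, and may be a population law or an empirical one. The Bayes predictor is $f^*=\mathsf E[\zeta|\xi]$.

Take any $D\ge d+k$, an embedding $A\in\mathbb R^{D\times d}$ and a readout $B\in\mathbb R^{k\times D}$ with $A^\top A=I$, $BB^\top=I$ and $BA=0$. For a scale $\Lambda\ge d+1$, consider the network

$$\Theta_0=\Lambda A\xi,\qquad\dot\Theta_y=\int u\,\tanh\Big(\frac{w\cdot\Theta_y}{\Lambda}+c\Big)\pi^y(du,dw,dc),\qquad f=B\Theta_1,\tag{4.1}$$

with $F=\frac12\mathsf E|f-\zeta|^2$. All of $u,w,c$ are trained, and the input enters only through $\Theta_0$. Assumption 2.1 holds with $\omega=(w,c)$. We write $f_t$ for the output at training time $t$, and we assume

$$\varepsilon:=\tau\Lambda+\frac1{\Lambda\sqrt\tau}\le1.$$

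For example, $\tau=\Lambda^{-4/3}$ gives $\varepsilon=2\Lambda^{-1/3}$. The choice $\Lambda=\sqrt D$ is the usual normalization, with input coordinates of order one and inner weights of variance $1/D$. In that case $\varepsilon$ is small when the residual stream is wide and $D^{-1}\ll\tau\ll D^{-1/2}$.

By (5.7) below, $V(\bar\pi_0)\le k+3\bar H(\bar\pi_0)$, so $V_0$ can be chosen independently of $\Lambda$ and $\tau$. For the Gaussian initialization $V(\bar\pi_0)\le k/2$. The bound on the measure of the complement of $\mathcal T$ does not depend on the data law.

A *two-layer network* is a function of $(\xi,v)\in\mathbb R^d\times\mathbb R^k$ of the form

$$h(\xi,v)=\int\tanh(\alpha\cdot\xi+\beta\cdot v+c)\,\varrho(d\alpha,d\beta,dc),$$

with $\varrho$ a signed measure. Its norm $\|h\|$ is the infimum of $\int(1+|\alpha|+|\beta|+|c|)\,d|\varrho|$ over all such representations.

**Proposition 4.1.** *Under the assumptions of Theorem 3.3, for every $t\in\mathcal T$, every $j\le k$ and every two-layer network $h$,*

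$$\big|\mathsf E\big[(f_{t,j}-f_j^*)\,h(\xi,f_t)\big]\big|\le8V_0\,\varepsilon\,\|h\|.\tag{4.2}$$

The test function may depend on the output $f_t$ itself. This allows us to treat targets that solve, exactly or approximately, a system $v_j=\chi_j(h_j(\xi,v))$, $j\le k$.

**Theorem 4.2 (Global convergence).** *Let $M\ge1$ and $\delta\ge0$. Suppose that for each $j\le k$:*

- *$f_j^*=\chi_j(a_j)$, where $\chi_j:\mathbb R\to[-1,1]$ is nondecreasing and $1$-Lipschitz, and $a_j$ is a function of $\xi$ with $|a_j|\le M$;*
- *$\mathsf E|a_j-h_j(\xi,f^*)|^2\le\delta^2$ for a two-layer network $h_j$ with $\|h_j\|\le M$;*
- *$|h_j(\xi,v)-h_j(\xi,v')|\le\sum_i\kappa_{ji}|v_i-v_i'|$, where the nonnegative matrix $\kappa$ has spectral radius less than $1$.*

*Then, for every admissible initial law with $V(\bar\pi_0)\le V_0$ and every $t\in\mathcal T$,*

$$\max_j\mathsf E|f_{t,j}-f_j^*|\le\|(I-\kappa)^{-1}\|_\infty\big(\delta+13V_0\sqrt M\,\varepsilon^{1/6}\big),\tag{4.3}$$

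*where $\|\cdot\|_\infty$ is the largest row sum.*

The algorithm knows nothing about $\chi_j$, $h_j$ or $\kappa$. A strictly triangular $\kappa$ describes a hierarchy in which each label is computed from the input and from simpler labels. With $r$ levels and row sums at most $1$, the prefactor in (4.3) is at most $r$. A matrix with row sums less than $1$ describes the fixed point of a contraction. The case $\kappa=0$ already gives the following.

**Corollary 4.3 (Bayes consistency).** *For every data law and every $V_0$, the quantity $\limsup_{t\to\infty}\mathsf E|f_t-f^*|$ tends to $0$ as $\varepsilon\to0$. The convergence is uniform over $D$ and over admissible initial laws with $V(\bar\pi_0)\le V_0$. In the same limit, the quadratic risk of $f_t$ clipped to $[-1,1]^k$ tends to the Bayes risk.*

Large scales are often used to bring a network close to a linear or shallow model, or to enter a region of local convergence as in [3]. The next result shows that (4.1) is not close to a shallow model.

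Let $p,p'$ be independent and uniform in $\{0,1\}^n$, and put

$$\xi=\frac{(p,p')}{\sqrt{2n}},\qquad S=p\cdot p',\qquad\zeta_1=\frac{S+\frac14(-1)^S}{n+1},\qquad\zeta_2=(-1)^S.$$

**Corollary 4.4 (Depth separation).** *Take the label $\zeta=\zeta_1$ or $\zeta=(\zeta_1,\zeta_2)$. Train (4.1) from the Gaussian initialization with $\Lambda=n^{108}$ and $\tau=\Lambda^{-4/3}$. For $n$ large and an absolute constant $C$,*

$$\limsup_{t\to\infty}\max_j\mathsf E|f_{t,j}-\zeta_j|\le Cn^{-3/2}.$$

*In contrast, every two-layer network $h(\xi)$ with $\|h\|\le2^{n/4}$ satisfies*

$$\mathsf E|h-\zeta_1|\ge\frac1{5n},\qquad\mathsf E|h-\zeta_2|\ge1-2^{1-n/4}.$$

**Remark 4.5.**

(i) We do not prove that $\bar\pi_t$ converges, or that it minimizes $V$ at a fixed temperature. Our statements concern the output, at infinite width and depth and with exact gradients. The bound on the training time given by the proof is doubly exponential in $1/\tau$. We have not optimized the exponents.

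(ii) The condition $\Lambda\sqrt\tau\gg1$ is used to ensure that the layers do not erase the input. We do not cover (4.1) with $\Lambda$ fixed and $\tau\to0$.

(iii) No scaling is needed if every layer sees the input. Take $\Lambda=1$, $D=d+k$ and $\tau\le1$, and let the outer weights act only on the $k$ output coordinates. The proof of Proposition 4.1, run with the Gaussian law $\mu$ of covariance $\tau I$, then gives (4.2) with $\varepsilon=C\sqrt{(d+k)\tau}$ for an absolute $C$. Theorem 4.2 holds with this $\varepsilon$ as soon as $\varepsilon\le1$.

### 4.2. GAN with a deep generator

We consider a regularized adversarial game of the type introduced in [6]. Let $\mu^{\rm dat}$ be the data law on $\mathbb R^d$ and fix $\eta>0$. Let $\mathsf d(a,z)$ be a neuron of the discriminator, bounded together with its first two derivatives in $z$. The generator minimizes in $\mu$, and the discriminator maximizes in $\nu$, the payoff

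$$\iint\mathsf d(a,z)\,\nu(da)\,(\mu-\mu^{\rm dat})(dz)+\eta H(\mu|\gamma)-\eta H(\nu|\gamma).$$

The best response of the discriminator is

$$\nu_\mu(da)\propto\exp\Big(\frac1\eta\int\mathsf d(a,z)(\mu-\mu^{\rm dat})(dz)\Big)\gamma(da).$$

Against it, and up to an additive constant, the generator pays

$$J(\mu)=\Phi(\mu)+\eta H(\mu|\gamma).$$

Here $\Phi$ is a nonnegative convex function whose linear derivative is $U_\mu(z)=\int\mathsf d(a,z)\nu_\mu(da)$. The gradient $\nabla U_\mu(z)$ is bounded, and it is Lipschitz in $(\mu,z)$ for the Wasserstein distance $\mathcal W_1$. These are the only properties of $\Phi$ that we use, so variational inference, where $\Phi$ is linear, is covered too.

In [6] the generator is an unconstrained law, sampled by a Markov chain. Here it is a deep network. Let the latent variable $z_0$ have a bounded, compactly supported density $\mu_0$. With $\hat w=w/\sqrt{1+|w|^2}$, define

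$$\dot z_y=\int u\,\tanh(\hat w\cdot z_y+c)\,\pi^y(du,dw,dc),\qquad F(\bar\pi)=J(\mathrm{Law}\,z_1).\tag{4.4}$$

This fits Assumption 2.1 once the logarithm of the Jacobian is added to the state (Section 5.5).

**Theorem 4.6 (Global convergence of the generator).** *The function $J$ has a unique minimizer $\mu^*$, and $(\mu^*,\nu_{\mu^*})$ is a Nash equilibrium. Fix any admissible initial law, and let $\mu_t^\tau$ be the law generated at time $t$ by the MFL system at temperature $\tau$. Then*

$$\lim_{\tau\to0}\limsup_{t\to\infty}\mathcal W_1(\mu_t^\tau,\mu^*)=0.$$

In particular, the generated law does not miss any mode of $\mu^*$ in this limit.

## 5. Proofs

### 5.1. Gradient flow

Write $Z[\bar\pi]=(\Theta,P)$, an element of the Banach space $\mathcal B=C([0,1];L^\infty\times L^\infty)$.

**Lemma 5.1.**

(a) *There is a nondecreasing function $R(\cdot)$ with $\|Z[\bar\pi]\|\le R\big(\int|x|^2d\bar\pi\big)$.*

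(b) *If $(X,Y)\sim\bar\pi$ and $(X',Y)\sim\bar\pi'$ have third moments at most $M$, then*

$$\|Z[\bar\pi]-Z[\bar\pi']\|\le C_M\,\mathbb E\big[(1+|X|+|X'|)^2|X-X'|\big].$$

(c) *With $\bar\pi^\lambda=(1-\lambda)\bar\pi+\lambda\bar\pi'$,*

$$F(\bar\pi')-F(\bar\pi)=\int_0^1\!\!\int\Psi_y[\bar\pi^\lambda](x)\,(\bar\pi'-\bar\pi)(dx,dy)\,d\lambda.$$

*Proof.* We have $|b_y|\le C\int|u|\,d\pi^y$ and $|\nabla b_y|\le C\int|u|(1+|\omega|)\,d\pi^y$, and both bounds are integrable in $y$. So the two equations are well posed, and (a) follows from Gronwall's lemma.

For bounded $\theta$ we have $|\nabla_x\varphi|+|\nabla_x\nabla_\theta\varphi|\le C(1+|x|)^2$ and $|\nabla_\theta^2\varphi|\le C(1+|x|)^3$. The first estimate bounds $\int_0^1\sup_{|\theta|\le R}(|b_y-b_y'|+|\nabla b_y-\nabla b'_y|)\,dy$ by the right-hand side of (b). The second gives $\nabla b_y$ a local Lipschitz constant that is integrable in $y$. Gronwall's lemma, applied to $\Theta$ and then to $P$, proves (b).

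For (c), the derivative $\Delta=\partial_\lambda\Theta^\lambda$ solves $\dot\Delta=\nabla b^\lambda(\Theta^\lambda)\Delta+(b'-b)(\Theta^\lambda)$ with $\Delta_0=0$. Hence

$$\frac d{dy}\mathsf E[P^\lambda_y\cdot\Delta_y]=\int\Psi_y[\bar\pi^\lambda]\,d(\pi'^y-\pi^y).$$

Since $\partial_\lambda F(\bar\pi^\lambda)=\mathsf E[P_1^\lambda\cdot\Delta_1]$, it remains to integrate. ∎

By (2.1) with $h=|x|^2/4$, we have $\int|x|^2d\bar\pi\le4\bar H(\bar\pi)+2(m+q)\ln2$. Since $F\ge0$, there is a constant $R_0$ such that

$$V(\bar\pi)\le V_0\quad\Longrightarrow\quad\tau\bar H(\bar\pi)\le V_0\ \text{ and }\ \|Z[\bar\pi]\|\le R_0.\tag{5.1}$$

We also use the following known fact on linear Fokker–Planck equations. It combines the finiteness of the Fisher information [4, Theorem 7.4.1] with the chain rule for the relative entropy [1, Section 10.1.2 and Theorem 10.4.9].

**Lemma 5.2.** *Let $\nu_t$ be the marginal laws of $dX_t=(\mathsf b_t(X_t)-\tau X_t)dt+\sqrt{2\tau}\,dW_t$, where $|\mathsf b_t(x)|\le C(1+|x|)$ and $H(\nu_0|\gamma)<\infty$. Then $\int_0^TI(\nu_t|\gamma)\,dt<\infty$ for all $T$. The function $t\mapsto H(\nu_t|\gamma)$ is locally absolutely continuous, with derivative $\int\ell_t\cdot(\mathsf b_t-\tau\ell_t)\,d\nu_t$, where $\ell_t=\nabla\ln(d\nu_t/d\gamma)$.*

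*Proof of Theorem 3.1. Step 1.* Let $t\mapsto Z_t\in\mathcal B$ be any continuous path with $\|Z_t\|\le R$, and define $\psi$ and $\Psi$ from it by (2.2). Then $\psi$, $\nabla\psi$ and $\nabla^2\psi$ are bounded. The drift $\nabla_x\Psi=(\psi,\nabla\psi^\top u)$ is locally Lipschitz with linear growth, so (2.4) with this drift has a unique strong solution $X=(u,\omega)$.

Let $O$ solve $dO_t=-\tau O_tdt+\sqrt{2\tau}\,dW_t$ with $O_0=X_0$. Variation of constants gives

$$|u_t|\le|O_t|+C,\qquad|\omega_t|\le|O_t|+C\int_0^te^{-\tau(t-s)}(1+|O_s|)\,ds.$$

All moments of $X_t$ are thus bounded uniformly in $t\ge0$. It follows that $\mathbb E|X_t-X_s|^2\le C|t-s|$ for $|t-s|\le1$. By Lemma 5.1(b), $t\mapsto Z[\mathrm{Law}(X_t,Y)]$ is uniformly continuous.

Moreover $\sup_{t\le T}|X_t|\le CU$, where $U=1+\sup_{t\le T}|O_t|$ has exponential moments of all orders. Let $X'$ correspond to a second path $Z'$. The drifts at $X_t$ and $X_t'$ differ by at most $CU|X_t-X_t'|+CU^2\|Z_t-Z_t'\|$. Hence

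$$|X_t-X_t'|\le CU^2e^{CUT}\int_0^t\|Z_s-Z_s'\|\,ds,$$

and Lemma 5.1(b) gives, for $t\le T$,

$$\big\|Z[\mathrm{Law}(X_t,Y)]-Z[\mathrm{Law}(X_t',Y)]\big\|\le C_T\int_0^t\|Z_s-Z_s'\|\,ds.\tag{5.2}$$

*Step 2.* Uniqueness follows from (5.2) and Gronwall's lemma. Indeed, by Lemma 5.1, every solution in the stated class has a continuous path $Z[\bar\pi_t]$.

For existence, take $V_0\ge V(\bar\pi_0)$ and $R=R_0+1$. Let $\rho$ be the radial retraction of $\mathcal B$ onto the ball of radius $R$, which is $2$-Lipschitz. By (5.2) and Picard iteration, there is a path on $[0,\infty)$ with $Z_t=\rho(Z[\bar\pi_t])$, where $\bar\pi_t=\mathrm{Law}(X_t,Y)$. The process $X$ solves (2.4) up to

$$T^*=\inf\{t:\|Z[\bar\pi_t]\|\ge R\}>0.$$

*Step 3.* We prove (3.1) before $T^*$. Let $\mathcal A_r=\tau\Delta-(\nabla\Psi_Y[\bar\pi_r]+\tau x)\cdot\nabla$. By Lemma 5.1(c) and Itô's formula,

$$F(\bar\pi_{t+h})-F(\bar\pi_t)=\int_0^1\!\!\int_t^{t+h}\mathbb E\big[\mathcal A_r\Psi_Y[\bar\pi^\lambda](X_r)\big]dr\,d\lambda,$$

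where $\bar\pi^\lambda$ interpolates between $\bar\pi_t$ and $\bar\pi_{t+h}$. By Lemma 5.1(b), $Z[\bar\pi^\lambda]\to Z[\bar\pi_t]$ as $h\to0$, uniformly in $\lambda$. Dominated convergence shows that $F(\bar\pi_t)$ is $C^1$, with derivative $\mathbb E[\mathcal A_t\Psi_Y[\bar\pi_t](X_t)]$.

For almost every $y$, Lemma 5.2 applies to $\pi_t^y$ with $\mathsf b=-\nabla\Psi_y$. Its identity and Young's inequality show that $I(\pi^y_t|\gamma)$ is integrable in $(t,y)$ on bounded time intervals. Put $\ell=\nabla\ln(d\pi^y_t/d\gamma)$. An integration by parts, and Lemma 5.2, give

$$\frac d{dt}F=-\int\nabla\Psi\cdot(\nabla\Psi+\tau\ell)\,d\bar\pi_t,\qquad\tau\frac d{dt}\bar H=-\int\tau\ell\cdot(\nabla\Psi+\tau\ell)\,d\bar\pi_t.$$

Since $\nabla\Psi+\tau\ell=\tau\nabla\ln(d\pi_t^y/d\hat\pi_t^y)$, the sum of these identities is (3.1).

*Step 4.* By (3.1) and (5.1), $\|Z[\bar\pi_t]\|\le R_0$ for $t<T^*$. By continuity $T^*=\infty$. Uniform continuity was proved in Step 1. ∎

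### 5.2. The Hamiltonian along the depth

For a law $\nu$ of $(u,\omega)$, let $\bar u(\omega)$ be the conditional mean of $u$ given $\omega$. By (2.1) with a linear $h$, any law on $\mathbb R^m$ with mean $a'$ has entropy at least $\frac12|a'-a|^2$ relative to $\mathcal N(a,I)$. With the chain rule for the entropy, this gives

$$\int|\bar u|^2\,d\nu\le2H(\nu|\gamma).\tag{5.3}$$

**Lemma 5.3.** *Let $V(\bar\pi)\le V_0$ and $y\in[0,1]$. Then $0\le\mathcal E_y\le C$ and $\int e^{|x|^2/4}d\hat\pi^y\le C$. For every law $\nu$ with $H(\nu|\gamma)<\infty$,*

$$H(\nu|\hat\pi^y)\le C\,I(\nu|\hat\pi^y),\tag{5.4}$$

$$\mathcal E_y\le\tau\Big(\sqrt{H(\nu|\gamma)}+\sqrt{H(\nu|\hat\pi^y)}\Big)^2.\tag{5.5}$$

*Proof.* We drop the index $y$. By (5.1), $\psi$ and $\nabla\psi$ are bounded by $C$. This gives the first two claims, because $d\hat\pi/d\gamma\le e^{C|u|}$.

Completing the square shows that $\hat\pi$ is the image of $\gamma\otimes\hat\mu$ under the Lipschitz map $(u,\omega)\mapsto(u-\psi(\omega)/\tau,\omega)$, where $\hat\mu\propto e^{|\psi|^2/2\tau^2}\gamma$. The Gaussian logarithmic Sobolev inequality is stable under bounded perturbations, products and Lipschitz images [2, Chapter 5]. This proves (5.4).

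Write $H=H(\nu|\gamma)$ and $K=H(\nu|\hat\pi)$. Under $\hat\pi$, the law of $u$ given $\omega$ is $\mathcal N(-\psi/\tau,I)$. As for (5.3), we get $\int|\bar u+\psi/\tau|^2d\nu\le2K$. By (2.3),

$$K=H+\frac1\tau\int\bar u\cdot\psi\,d\nu+\frac{\mathcal E}\tau.$$

Therefore, by (5.3) and the Cauchy–Schwarz inequality,

$$\frac{\mathcal E}\tau=K-H+\int|\bar u|^2d\nu-\int\bar u\cdot\Big(\bar u+\frac\psi\tau\Big)d\nu\le K+H+2\sqrt{HK}.\qquad∎$$

*Proof of Theorem 3.2. Step 1.* Differentiate $\Psi_y(x)=\mathsf E[P_y\cdot\varphi(\Theta_y,x)]$ in $y$, using the state and adjoint equations. We obtain $\partial_y\Psi_y(x)=\int N_y(x,x')\,\pi^y(dx')$, where

$$N_y(x,x')=\mathsf E\Big[P_y\cdot\big(\nabla_\theta\varphi(\Theta_y,x)\varphi(\Theta_y,x')-\nabla_\theta\varphi(\Theta_y,x')\varphi(\Theta_y,x)\big)\Big].$$

This kernel is antisymmetric, and $|N_y(x,x')|\le C(1+|x|^2)(1+|x'|^2)$. Since $e^{-\Psi_y/\tau}\le e^{C|x|}$, Fubini's theorem shows that $y\mapsto\mathcal E_y$ is absolutely continuous, with

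$$\dot{\mathcal E}_y=-\int\Xi_y\,d\pi^y,\qquad\Xi_y(x')=\int N_y(x,x')\,\hat\pi^y(dx).$$

*Step 2.* Antisymmetry gives $\int\Xi_y\,d\hat\pi^y=0$. Also $|\Xi_y(x')|\le C(1+|x'|^2)$. Using $e^z\le1+z+z^2e^{|z|}$ and the Gaussian moment of Lemma 5.3, we find $\lambda_0\ge1/C$ such that

$$\ln\int e^{\pm\lambda\Xi_y}d\hat\pi^y\le C\lambda^2\qquad\text{for }0<\lambda\le\lambda_0.$$

Let $K_y=H(\pi^y|\hat\pi^y)$. By (2.1), $|\dot{\mathcal E}_y|\le K_y/\lambda+C\lambda$ for all such $\lambda$. Optimizing gives $|\dot{\mathcal E}_y|\le C(\sqrt{K_y}+K_y)$, and so

$$\max_y\mathcal E_y-\min_y\mathcal E_y\le C\big(\sqrt{\bar K}+\bar K\big).$$

*Step 3.* Apply (5.5) with $\nu=\pi^y$ and integrate in $y$. Since $\tau\bar H\le V_0$,

$$\int_0^1\mathcal E_y\,dy\le\tau\bar H+2\tau\sqrt{\bar H\bar K}+\tau\bar K\le\tau\bar H+C\big(\sqrt{\bar K}+\bar K\big).$$

With Step 2, this proves both estimates when $\bar K\le1$. When $\bar K>1$ they follow from $0\le\mathcal E_y\le C$. ∎

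### 5.3. Long time behaviour

*Proof of Theorem 3.3.* By (3.1), $V(\bar\pi_t)\le V_0$ for all $t$. By (5.4), (3.1) and $V\ge0$,

$$\int_0^\infty\bar K(\bar\pi_t)\,dt\le C\int_0^\infty\!\!\int_0^1I(\pi_t^y|\hat\pi_t^y)\,dy\,dt\le\frac{CV_0}{\tau^2}.$$

Theorem 3.2 gives $(\mathcal E^t-V_0)^+\le C\sqrt{\bar K(\bar\pi_t)}$, which proves the integral bound.

The functions $\psi^t$ are uniformly bounded, and

$$|\psi^t(\omega)-\psi^s(\omega)|\le C(1+|\omega|)\,\|Z[\bar\pi_t]-Z[\bar\pi_s]\|.$$

By (2.3) and Theorem 3.1, $t\mapsto\mathcal E^t$ is uniformly continuous. A uniformly continuous, square integrable function on $[0,\infty)$ tends to zero, so $\limsup_t\mathcal E^t\le V_0$. The claims on $\mathcal T$ follow.

Finally, (2.1) with $h=|\psi^t|^2/2\tau^2$ reads

$$\int|\psi^t|^2d\mu\le2\tau\mathcal E^t+2\tau^2H(\mu|\gamma),$$

which is (3.2) for $t\in\mathcal T$. ∎

### 5.4. Supervised learning

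Fix $t\in\mathcal T$ and write $f=f_t$ and $e=f-f^*$. Since $\Theta_1$ is a function of $\xi$,

$$\mathsf E|e|^2\le2F\le2V_0,\qquad|\psi^t(w,c)|=\big|\mathsf E[e\tanh(w\cdot\Theta_1/\Lambda+c)]\big|.\tag{5.6}$$

Since $|\tanh|\le1$, inequality (5.3) gives $|b_y|\le\sqrt{2H(\pi^y|\gamma)}$. The displacement $\Delta=\Theta_1-\Theta_0$ therefore satisfies

$$|\Delta|\le\sqrt{2\bar H}\le\sqrt{2V_0/\tau}.\tag{5.7}$$

Note also that $\tau\Lambda$, $\sqrt\tau$, $1/\Lambda$ and $1/(\Lambda\sqrt\tau)$ are all at most $\varepsilon$.

*Proof of Proposition 4.1.* It suffices to treat one neuron $(\alpha,\beta,c)$. Put $s=|\alpha|+|\beta|+|c|$ and

$$\omega_0=(A\alpha+\Lambda B^\top\beta,\ c),\qquad\text{so that }|\omega_0|\le\Lambda s.$$

Let $\mu$ be the Gaussian law with mean $\omega_0$ whose covariance is $\Lambda^{-2}I$ on $\mathrm{Im}A\times\mathbb R$ and $I$ on the orthogonal complement. Then

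$$H(\mu|\gamma)\le\tfrac12|\omega_0|^2+(d+1)\ln\Lambda\le\tfrac12\Lambda^2(s^2+2),$$

and (3.2) yields

$$\int|\psi^t|\,d\mu\le\varepsilon\big(2\sqrt{V_0}+s+\sqrt2\big).$$

Fix the sample and draw $\omega$ from $\mu$. The preactivation $\omega\cdot(\Theta_1/\Lambda,1)$ is Gaussian. Its mean is

$$\alpha\cdot\xi+\beta\cdot f+c+\alpha\cdot A^\top\Delta/\Lambda,$$

and its standard deviation is at most $(\sqrt2+|\Delta|)/\Lambda$. By (5.7), its mean distance to $\alpha\cdot\xi+\beta\cdot f+c$ is at most $\varepsilon\big(\sqrt2+(1+s)\sqrt{2V_0}\big)$.

Since $\tanh$ is $1$-Lipschitz, (5.6) gives

$$\big|\mathsf E[e\tanh(\alpha\cdot\xi+\beta\cdot f+c)]\big|\le\varepsilon\big(2\sqrt{V_0}+s+\sqrt2\big)+\sqrt{2V_0}\,\varepsilon\big(\sqrt2+(1+s)\sqrt{2V_0}\big).$$

The right-hand side is at most $8V_0\varepsilon(1+s)$. ∎

The next lemma builds an approximate inverse of a monotone link.

**Lemma 5.4.** *Let $\chi:\mathbb R\to[-1,1]$ be nondecreasing and $1$-Lipschitz. For $L,M,\lambda\ge1$ put $L'=L+M$ and*

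$$Q(v)=\frac12\int_{-L'}^{L'}\tanh\big(\lambda(v-\chi(s))\big)\,ds.$$

*Then $\|Q\|\le3L'\lambda$. For $|a|\le M$, $v\in\mathbb R$ and $r=v-\chi(a)$,*

$$r\,(Q(v)-a)\ge|r|\min(|r|,L)-\frac{|r|/2+L'}\lambda.$$

*Proof.* The norm bound is immediate. By symmetry we may assume $r>0$. Write

$$Q(v)-a=\frac12\int_{-L'}^{L'}\Big(\tanh\big(\lambda(v-\chi(s))\big)-\mathrm{sign}(a-s)\Big)ds,$$

and recall that $1-\tanh z\le2\exp(-2z)$.

For $s<a$ we have $v-\chi(s)\ge r$, so this range contributes at least $-2L'\exp(-2\lambda r)$.

For $s>a$ the integrand is nonnegative and $v-\chi(s)\ge r-(s-a)$. Keeping only $s-a\le\min(r,L)$, we get a contribution of at least $\min(r,L)-1/(2\lambda)$.

Multiply by $r$ and use $2r\exp(-2\lambda r)\le1/\lambda$. ∎

*Proof of Theorem 4.2.* Take $L=2M\varepsilon^{-1/6}$ and $\lambda=\varepsilon^{-1/2}$, so that $L'\le3M\varepsilon^{-1/6}$. Let $Q_j$ be given by Lemma 5.4 for $\chi_j$. Put

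$$\bar e_j=\min(|e_j|,L),\qquad n_j=|h_j(\xi,f)-a_j|\le2M\le L.$$

Apply (4.2) to the test function $Q_j(v_j)-h_j(\xi,v)$, whose norm is at most $4L'\lambda$:

$$\mathsf E\big[e_j(Q_j(f_j)-a_j)\big]\le\mathsf E[|e_j|n_j]+32V_0L'\varepsilon^{1/2}.$$

Since $e_j=f_j-\chi_j(a_j)$, Lemma 5.4 and (5.6) give

$$\mathsf E\big[|e_j|(\bar e_j-n_j)\big]\le34V_0L'\varepsilon^{1/2}\le102V_0M\varepsilon^{1/3}.$$

Where $|e_j|>L$ we have $\bar e_j-n_j\ge0$. We may therefore replace $|e_j|$ by $\bar e_j$ on the left. With $\|\cdot\|_2$ the norm of $L^2(\mathsf P)$, this implies

$$\|\bar e_j\|_2\le\|n_j\|_2+\sqrt{102V_0M}\,\varepsilon^{1/6}.$$

On the other hand,

$$n_j\le|a_j-h_j(\xi,f^*)|+\sum_i\kappa_{ji}\bar e_i+2M\,\mathbf 1_{\{|e|>L\}},\qquad\mathsf P(|e|>L)\le\frac{2V_0}{L^2}.$$

Hence

$$\|\bar e_j\|_2\le\sum_i\kappa_{ji}\|\bar e_i\|_2+\delta+12\sqrt{V_0M}\,\varepsilon^{1/6}.$$

The matrix $(I-\kappa)^{-1}=\sum_{r\ge0}\kappa^r$ has nonnegative entries, so this system of inequalities can be solved for $\|\bar e_j\|_2$. Finally,

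$$\mathsf E|e_j|\le\|\bar e_j\|_2+\frac{2V_0}L\le\|\bar e_j\|_2+V_0\varepsilon^{1/6}.$$

This proves (4.3). ∎

*Proof of Corollary 4.3.* Let $\chi_j$ be the clipping to $[-1,1]$, and take $a_j=f_j^*$ and $\kappa=0$. Finite $\tanh$ networks are dense in $L^2$ of the law of $\xi$ [13]. So, for each $\delta>0$, the hypotheses of Theorem 4.2 hold with some $M$. Let $\varepsilon\to0$ and then $\delta\to0$ in (4.3). The excess quadratic risk of the clipped predictor is at most $2\sum_j\mathsf E|e_j|$. ∎

*Proof of Corollary 4.4. Upper bound.* The functions $1$, $\tanh s$ and $\tanh(s-1)$ are linearly independent on $\{0,1,2\}$. So $p_ip_i'$ is a fixed linear combination of their values at $s=p_i+p_i'$. Constants are multiples of the neuron $\tanh1$. Consequently $h_1:=2S/(n+1)$ is a two-layer network of $\xi$ with $\|h_1\|\le C\sqrt n$.

When $S$ increases by one, $\zeta_1$ increases by at least $1/(2(n+1))$ and at most $3/(2(n+1))$. Hence $\zeta_1=\chi_1(h_1)$ for a nondecreasing $1$-Lipschitz function $\chi_1$.

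For the second label, set

$$h_2(v)=2+2\sum_{i=1}^n(-1)^i\Big(1+\tanh\big(4n((n+1)v_1-i+\tfrac12)\big)\Big).$$

At $v_1=\zeta_1$, each argument of $\tanh$ has modulus at least $n$, and it is positive exactly when $i\le S$. Thus $|h_2-2(-1)^S|\le4n\exp(-2n)\le1$, and $\zeta_2$ is the clipping of $h_2$.

Theorem 4.2 applies with $\delta=0$, $V_0=1$, $M\le Cn^3$, and a matrix $\kappa$ whose only nonzero entry is $\kappa_{21}\le Cn^3$. Since $\varepsilon=2n^{-36}$, the bound (4.3) is at most $Cn^{-3/2}$. For the single label $\zeta_1$ one simply omits $h_2$.

*Lower bound.* We use the classical correlation argument for the inner product [11]. The matrix $((-1)^{p\cdot p'})$ has operator norm $2^{n/2}$. Therefore

$$\big|\mathsf E[(-1)^S\,l(p)\,l'(p')]\big|\le2^{-n/2}\sup|l|\,\sup|l'|$$

for all functions $l,l'$. Split $\alpha\cdot\xi+c=z(p)+z'(p')$ with $|z|,|z'|\le|\alpha|+|c|$. The addition formula for the sine and $|\sin rz|\le r|z|$ give, for $r>0$,

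$$\big|\mathsf E[(-1)^S\sin(r(z+z'))]\big|\le2r(|\alpha|+|c|)\,2^{-n/2}.$$

Now use

$$\tanh z=\int_0^\infty\frac{\sin rz}{\sinh(\pi r/2)}\,dr,\qquad\int_0^\infty\frac{r\,dr}{\sinh(\pi r/2)}=1.$$

We obtain $|\mathsf E[(-1)^Sh]|\le2\|h\|2^{-n/2}$ for every two-layer network $h(\xi)$.

It remains to write $\mathsf E|h-\zeta_j|\ge\mathsf E[(-1)^S(\zeta_j-h)]$. For $j=2$ this is at least $1-2\|h\|2^{-n/2}$. For $j=1$ we have $\zeta_1=h_1/2+(-1)^S/(4(n+1))$, so it is at least

$$\frac1{4(n+1)}-(2\|h\|+\|h_1\|)\,2^{-n/2}.\qquad∎$$

### 5.5. GAN

*Proof of Theorem 4.6. Step 1.* Take the state $\Theta=(z,l)\in\mathbb R^{d+1}$ with $\Theta_0=(z_0,0)$, and

$$\varphi((z,l),x)=\big(u\tanh(\hat w\cdot z+c),\ u\cdot\hat w\,\tanh'(\hat w\cdot z+c)\big).$$

The second component is the divergence in $z$ of the first. By Liouville's formula, $l_1$ is the logarithm of the Jacobian determinant of the diffeomorphism $z_0\mapsto z_1$. The change of variables formula then shows that (4.4) is $F=G(\Theta_1)$, with

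$$G(z,l)=\Phi(\mathrm{Law}\,z)+\eta\,\mathsf E\Big[\tfrac12|z|^2-l+\ln\mu_0(z_0)+\tfrac d2\ln2\pi\Big].$$

Here $g(z,l)=(\nabla U_{\mathrm{Law}\,z}(z)+\eta z,\,-\eta)$, and Assumption 2.1 holds. If $\mu$ is the generated law, then $\psi_1=\psi_\mu$, where

$$\psi_\mu(w,c)=\int\Big((\nabla U_\mu(z)+\eta z)\tanh(\hat w\cdot z+c)-\eta\,\hat w\tanh'(\hat w\cdot z+c)\Big)\mu(dz).$$

*Step 2.* Choose $V_0\ge1$ bounding $V(\bar\pi_0)$ for all $\tau\le1$. Let $\tau_n\to0$, let $t_n$ belong to the set $\mathcal T$ at temperature $\tau_n$, and put $\mu_n=\mu_{t_n}^{\tau_n}$.

Since $\eta H(\mu_n|\gamma)\le V_0$, the second moments of $\mu_n$ are bounded. Along a subsequence, $\mu_n\to\mu$ in $\mathcal W_1$, and then $\psi_{\mu_n}\to\psi_\mu$ pointwise. By (3.2), $\int|\psi_{\mu_n}|^2d\gamma\le4\tau_nV_0$. Fatou's lemma and the continuity of $\psi_\mu$ give $\psi_\mu\equiv0$.

*Step 3.* Let $\mathsf n=(\nabla U_\mu+\eta z)\mu$, a finite vector measure. Differentiate the identity $\psi_\mu=0$ in $c$ and take the Fourier transform in $c$. The Fourier transform of $\tanh'$ is $\pi s/\sinh(\pi s/2)$, which never vanishes. Hence

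$$\int e^{is\hat w\cdot z}\,\mathsf n(dz)=i\eta s\hat w\int e^{is\hat w\cdot z}\,\mu(dz)\qquad\text{for all }s\in\mathbb R,\ |\hat w|<1.$$

The vectors $s\hat w$ cover $\mathbb R^d$, so $\mathsf n+\eta\nabla\mu=0$ in the sense of distributions. This says that $\nabla(e^{U_\mu/\eta+|z|^2/2}\mu)=0$, that is, $\mu\propto e^{-U_\mu/\eta}\gamma$.

*Step 4.* By the convexity of $\Phi$, for every $\mu'$ with finite entropy,

$$J(\mu')-J(\mu)\ge\int U_\mu\,d(\mu'-\mu)+\eta H(\mu'|\gamma)-\eta H(\mu|\gamma)=\eta H(\mu'|\mu).$$

So $\mu$ is the unique minimizer $\mu^*$ of $J$. Its Gibbs form shows that it is the best response to $\nu_{\mu^*}$, which gives the Nash equilibrium.

Every sequence $\mu_n$ as in Step 2 therefore converges to $\mu^*$. Since each set $\mathcal T$ contains all large times, the theorem follows. ∎
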